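# A short proof of the Ferenczi–Hubert rigidity theorem for square-tiled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferenczi and Hubert proved that a linear flow of irrational slope on a square-tiled surface of genus at least two is rigid if and only if the slope has unbounded partial quotients. The same holds for the associated interval exchange. We give a short elementary proof. The hard direction follows from one observation: the $n$-step monodromy is a step function on the circle that really jumps at $n-1$ well separated points, so it cannot be the identity on most of the circle.

## 1. The theorem and what is new

A *square-tiled surface* $X$ is a connected surface glued by translations from unit squares labelled $1,\dots,d$. It is described by two permutations: $\sigma(i)$ is the square above square $i$, and $\tau(i)$ is the square to its right. Let $(S_t)$ be the linear flow on $X$ in direction $\theta$.

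A flow of rational slope is periodic, so we assume that $\tan\theta$ is irrational. Reflecting $X$ if necessary, we take $0<\theta<\pi/2$. Put
$$\alpha=\frac1{1+\tan\theta}.$$
The *square-tiled interval exchange* $T$ is the first return map of the flow to the union of the diagonals of slope $-1$ of the squares. The flow preserves normalized area $\nu$, and $T$ preserves normalized length $\mu$.

The map $T$ is *rigid* if there are integers $n_k\to\infty$ such that $\mu(A\,\triangle\,T^{-n_k}A)\to0$ for every measurable set $A$. Equivalently, $f\circ T^{n_k}\to f$ in $L^1$ for every $f\in L^1$. Since composition with $T$ is an isometry, it suffices to check this on a set of functions with dense span. Rigidity of the flow is defined in the same way, with real times $t_k\to\infty$.

**Theorem** (Ferenczi–Hubert [2, Theorems 1 and 2]). *If $X$ has genus at least $2$, the following are equivalent.*

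- (a) *$\tan\theta$, or equivalently $\alpha$, has unbounded partial quotients.*
- (b) *The interval exchange $T$ is rigid.*
- (c) *The flow $(S_t)$ is rigid.*

### Previous work

The difficult part is non-rigidity for bounded partial quotients. The proof in [2] codes $T$ symbolically and describes the bispecial words and return words of the underlying Sturmian language. A case analysis then gives a structure theorem for families of words that are close in Hamming distance. Combined with minimality and the ergodic theorem, this shows that rigidity would produce a periodic point.

I know of no simpler proof in the literature. The sequel [3] adapts the same techniques to more general extensions of rotations, using Rokhlin towers and Ostrowski expansions. Two other non-rigidity results do not cover the theorem. Robertson [7] proves mild mixing for linearly recurrent interval exchanges of type W, whereas $T$ has a rotation factor. Hubert and Skripchenko [4] give a criterion for primitive substitutions, and so treat self-similar systems.

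### What is new

The contribution of this note is the proof, chiefly Lemma 1, which replaces the whole combinatorial analysis by a count of arcs on the circle. It uses no symbolic coding, renormalization, towers, minimality or ergodicity. It also gives an explicit bound: for every $n\ge2$, the map $T^n$ sends a set of measure at least $c/(2d)$ to a different square, where
$$c=\inf_{q\ge1}\,q\|q\alpha\|$$
and $\|\cdot\|$ is the distance to the nearest integer.

The ingredients have precedents. The exchange of two adjacent letters is a classical feature of Sturmian words, and [2] also combines it with $\sigma\tau\ne\tau\sigma$. There it is followed along pairs of long orbits. Here we fix the time and vary the starting point. Separation of discontinuities is a standard tool for step cocycles and interval exchanges; see [1, 7, 8]. Lemma 2 is the usual repetition argument, also used in [2], written without words.

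The only result we quote is the textbook fact that **an irrational $\alpha$ has bounded partial quotients if and only if $c>0$** ([5, Theorem 23]; see also [6, Chapter I]). The two conditions in (a) agree because $\tan\theta=[a_0;a_1,a_2,\dots]$ gives $\alpha=[0;a_0+1,a_1,a_2,\dots]$. Thus (a) says exactly that $c=0$.

## 2. Coordinates

This section recalls the standard description of $T$ and $(S_t)$.

The genus hypothesis is used only through
$$\sigma\tau\ne\tau\sigma. \tag{1}$$
Indeed, if $\sigma$ and $\tau$ commuted, exactly four corners of squares would meet at each vertex. The tiling would then have $d$ vertices, $2d$ edges and $d$ faces, so $X$ would be a torus.

Rescale time so that the flow has velocity $(\alpha,1-\alpha)$. This does not affect rigidity. Identify $\mathbb T=\mathbb R/\mathbb Z$ with $[0,1)$, and let $\lambda$ be its Lebesgue measure. Parametrize the diagonals by $Y=\mathbb T\times\{1,\dots,d\}$, where $(x,i)$ stands for the point $(x,1-x)$ of square $i$. We call $i$ the *label* of the point.

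Along the flow, the sum of the two coordinates increases at unit speed modulo $1$. It is an integer exactly on the diagonals, so every return time equals $1$. At time $1$, the point $(x,1-x)$ has reached $(x+\alpha,\,2-x-\alpha)$. This lies in the square above if $x+\alpha<1$, and in the square to the right if $x+\alpha>1$. Hence, up to null sets,
$$T(x,i)=\bigl(x+\alpha,\ \varphi(x)\,i\bigr),\qquad
\varphi(x)=\begin{cases}\sigma,&0\le x<1-\alpha,\\ \tau,&1-\alpha\le x<1,\end{cases}$$
and the flow is
$$S_t(y,s)=\bigl(T^{\lfloor s+t\rfloor}y,\ s+t \bmod 1\bigr)\quad\text{on } Y\times[0,1),\qquad \nu=\mu\otimes ds. \tag{2}$$

Iterating gives $T^n(x,i)=(x+n\alpha,\ \varphi_n(x)\,i)$, where
$$\varphi_n(x)=\varphi\bigl(x+(n-1)\alpha\bigr)\cdots\varphi(x+\alpha)\,\varphi(x). \tag{3}$$

As $x$ increases around the circle, $\varphi$ jumps exactly twice: from $\tau$ to $\sigma$ at $0$, and from $\sigma$ to $\tau$ at $-\alpha$. Therefore $\varphi_n$ is constant on each of the arcs into which the circle is divided by the $n+1$ distinct *cut points*
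$$0,\ -\alpha,\ -2\alpha,\ \dots,\ -n\alpha .$$

## 3. Two estimates

Set
$$\delta(n)=\lambda\{x:\varphi_n(x)\ne\mathrm{id}\}.$$

**Lemma 1.** *For every $n\ge2$, we have $\delta(n)\ge c/4$.*

*Proof.* Let $1\le j\le n-1$. As $x$ increases through $-j\alpha$, exactly two factors of (3) change, and they are adjacent. The factor $\varphi(x+j\alpha)$ changes from $\tau$ to $\sigma$, and $\varphi(x+(j-1)\alpha)$ changes from $\sigma$ to $\tau$. So, for some permutations $U$ and $V$, the value of $\varphi_n$ changes
$$\text{from}\quad U\,\tau\sigma\,V\quad\text{to}\quad U\,\sigma\tau\,V .$$
By (1) these two values differ, so at least one of them is not the identity.

Each of these $n-1$ cut points is thus an endpoint of an arc on which $\varphi_n\ne\mathrm{id}$. An arc has two endpoints, so there are at least $(n-1)/2$ such arcs.

Any two cut points are at distance $\|q\alpha\|$ for some $1\le q\le n$, so every arc has length at least $c/n$. Hence
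$$\delta(n)\ \ge\ \frac{n-1}{2}\cdot\frac cn\ \ge\ \frac c4. \qquad\blacksquare$$

**Lemma 2.** *Let $N=d!$. For every $q\ge1$, we have $\delta(Nq)\le4Nq\|q\alpha\|$.*

*Proof.* Suppose that $x$ is at distance more than $N\|q\alpha\|$ from each of the $q+1$ cut points of $\varphi_q$. Then $x,\ x+q\alpha,\ \dots,\ x+(N-1)q\alpha$ all lie in one arc on which $\varphi_q$ is constant. Since the symmetric group has order $N$,
$$\varphi_{Nq}(x)=\varphi_q\bigl(x+(N-1)q\alpha\bigr)\cdots\varphi_q(x+q\alpha)\,\varphi_q(x)=\varphi_q(x)^N=\mathrm{id}.$$
The remaining $x$ form a set of measure at most $2N\|q\alpha\|(q+1)\le4Nq\|q\alpha\|$. $\blacksquare$

## 4. Proof of the theorem

**(a) ⇒ (b).** Since $c=0$ and $\alpha$ is irrational, there are $q_k\to\infty$ with $q_k\|q_k\alpha\|\to0$. Put $n_k=Nq_k$. Then $\|n_k\alpha\|\to0$, and $\delta(n_k)\to0$ by Lemma 2. Outside a set of measure $\delta(n_k)$ we have
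$$T^{n_k}(x,i)=(x+n_k\alpha,\ i).$$
Hence $f\circ T^{n_k}\to f$ in $L^1$ for every continuous function $f$ on the compact space $Y$. These functions are dense in $L^1$, so $T$ is rigid.

**(b) ⇒ (c).** By (2), $S_n=T^n\times\mathrm{id}$ for every integer $n$. Testing on products $f(y)g(s)$ shows that a rigidity sequence for $T$ is also one for the flow.

**(c) ⇒ (a).** Let $D_n\subset Y$ be the set of points whose label is changed by $T^n$. A permutation other than the identity moves at least two of the $d$ labels, so Lemma 1 gives
$$\mu(D_n)\ \ge\ \frac2d\,\delta(n)\ \ge\ \frac{c}{2d}\qquad(n\ge2).$$
Put $E_i=\mathbb T\times\{i\}\times[0,1)$. By (2), for every real $t\ge2$,
$$\sum_{i=1}^d\nu\bigl(E_i\setminus S_{-t}E_i\bigr)=\int_0^1\mu\bigl(D_{\lfloor s+t\rfloor}\bigr)\,ds\ \ge\ \frac c{2d}.$$
If the flow is rigid, the left side tends to $0$ along a sequence $t_k\to\infty$. Therefore $c=0$, which is (a). $\blacksquare$
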